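# Planning for Restless Markov Arms in Polynomial Time: No Approximation Scheme, and a Loss of Order $1/\sqrt m$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a bandit whose arms are independent finite Markov chains. Every arm evolves whether or not it is pulled, and a pull reveals the arm's state and yields a reward that depends on that state. A decision maker who knows the chains pulls up to $m$ arms in each time slot. We ask what fraction of the optimal reward can be guaranteed in polynomial time. The classical hardness theorem for restless bandits does not answer this question, because its arms react to being pulled.

For the finite horizon and discounted criteria, we show that the fraction that must be lost is of exact order $1/\sqrt m$, unless $\mathsf{NP}\subseteq\mathsf{BPP}$. It is NP-hard to approximate the optimum within any constant ratio above $1-m^me^{-m}/m!$. In the other direction, we give a polynomial-time policy with ratio $\max\{1/13,\,1-O(1/\sqrt m)\}$, whatever the horizon, the number of arms and the number of states. For the average reward criterion with $m=1$, every constant ratio above $1-e^{-2}$ is NP-hard, even for identical arms with a strictly positive transition matrix. The proofs work with occupancy measures of the delays and last observed states of the arms.

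## I. Introduction

A restless Markov bandit consists of $K$ independent Markov chains, called arms, which keep evolving regardless of what the decision maker does. Pulling an arm collects its current reward and reveals its current state. A pull therefore affects the future only through the information it provides. The planning problem is to maximise the expected reward when all transition matrices are known.

Dynamic programming solves this problem on a state space exponential in $K$. Our objective is to determine how much reward must be given up when only polynomial time is available.

### A. Motivation and the Notion of a Request

Karthik and Sundaresan [1] study these arms with a different goal, namely to identify an anomalous arm. They treat the delays and last observed states of the arms as a controlled Markov process. Any policy is summarised by an occupancy measure that obeys flow balance, and occupancy measures can be turned back into policies. They compare this joint description with a smaller, local linear programme that describes each arm separately. They also distinguish an intended pull from an actual pull, the two being separated by a trembling hand.

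We apply these ideas to planning, which [1] does not consider. A solution of a local programme gives each arm its own sequence of intended pulls, which we call *requests*. Requests collide, and the collisions act like a trembling hand. These trembles are correlated over time, however, and a single missed observation can disturb all later requests of an arm. Our policy repairs the damage. On the hardness side, flow balance limits the number of arms that any policy can keep track of.

### B. Prior Works on Planning for Restless Arms

Whittle [3] introduced restless bandits and their linear relaxation. Papadimitriou and Tsitsiklis [4] proved the general problem PSPACE-hard, using arms whose transitions depend on whether they are pulled. Their result does not cover the present model.

The closest work is that of Guha, Munagala and Shi [2], who call the case of bursty two-state arms Feedback MAB. Under the average reward criterion, they obtain $1/2-\epsilon$ of the value of Whittle's relaxation, and they exhibit an integrality gap of $e/(e-1)$. They leave open both arms with more states and hardness of approximation. Their analysis averages over time, and so gives no guarantee over a finite horizon. The description of an arm by its delay and last observed state already appears in [2] and in Ortner et al. [5].

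Index policies for two-state arms are analysed in [6]. Recent work on more states concerns indexability and the computation of indices [7], [8]; see [9] for a review. For general restless bandits over a finite horizon, relaxations yield additive guarantees for many arms, with constants that grow with the horizon [10], [11]. Horizon-free constant factors are known for rested Bayesian arms [12]. For restless Markov arms, we know of no earlier hardness of approximation result, and of no earlier constant factor under the finite horizon or discounted criterion.

Three of our tools have precedents. Hong et al. [13] simulate a virtual single-arm process alongside each real arm. Serving every request with a guaranteed probability is the aim of contention resolution [14], [15]. Our reductions start from Feige's coverage construction [16], in the form developed in [17], [18].

### C. An Overview of the Results and Our Contributions

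1. For the finite horizon and discounted criteria, we prove that ratios above $1-m^me^{-m}/m!$ are NP-hard (Proposition 1). For $m=1$, this number is $1-1/e$.

2. For the same criteria, we give a polynomial-time policy with ratio $\max\{1/13,\,1-c_0/\sqrt m\}$, where $c_0$ is an absolute constant (Proposition 2). We assume neither ergodicity nor indexability. The two results determine the order of the loss (Theorem 1).

3. Our guarantee holds separately in every slot. This is more demanding than a guarantee on time averages. Over a finite horizon, even the optimal policy may earn less than $0.44$ of the relaxation, so the factor $1/2$ of [2] does not carry over (Proposition 3).

4. Under the average reward criterion, there is no approximation scheme even for identical ergodic arms, unless $\mathsf P=\mathsf{NP}$ (Theorem 2). The difficulty is that independent ergodic arms share no clock. As a consequence, polynomial regret bounds against the optimal policy cannot be attained efficiently, unless $\mathsf{NP}\subseteq\mathsf{BPP}$ (Corollary 1).

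### D. Organisation of the Paper

Section II defines the problem, and Section III introduces the occupancy measures. Section IV bounds the loss from below, and Section V describes our policy. Section VI combines the two bounds. Section VII treats the average reward, and Section VIII concludes. The longer proofs are in Appendices A–H.

## II. Notations and Problem Formulation

Arm $a\in\{1,\ldots,K\}$ is a finite Markov chain $(X^a_t)_{t\ge0}$ with transition matrix $P_a$. The arms are independent, and their states at time $0$ are revealed. An unobserved random start can be modelled by a dummy initial state. Pulling arm $a$ in slot $t\ge1$ reveals $X^a_t$ and earns $f_{a,t}(X^a_t)\ge0$. All data are rational and listed explicitly.

### A. Policy

In each slot, a policy selects at most $m$ arms, using its past observations and its own randomness. We consider three criteria.

- *Finite horizon:* the expected total reward in slots $1,\ldots,T$.
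- *Discounted:* the expected total reward over all slots, when $f_{a,t}=\beta^tf_a$ and $0<\beta<1$.
- *Average reward:* the limit inferior of the expected reward per slot, when $f_{a,t}=f_a$. Its supremum over policies is denoted $g^*$.

Polynomial time means polynomial in the input length and in $T$ or $1/(1-\beta)$. For either of the first two criteria, let $\alpha^*(m)$ be the supremum of all $\alpha$ such that some randomised polynomial-time policy earns at least $\alpha$ times the optimum on every instance. Put
$$\varphi_m(y)=E\min\{\mathrm{Poisson}(my),m\},\qquad \delta_m=\frac{m^me^{-m}}{m!}.$$
The function $\varphi_m$ is increasing and concave, and $\varphi_m(1)=m(1-\delta_m)$.

### B. Delays and Last Observed States

The delay $d_a(t)$ is the time elapsed since arm $a$ was last observed before slot $t$, and $i_a(t)$ is the state seen then.

**Lemma 1.** *Condition on the history of a policy before slot $t$ and on its selection in slot $t$. The segments $(X^a_s:t-d_a(t)\le s\le t)$ are independent across arms, and each is a $P_a$-chain started from $i_a(t)$. The same holds if every pull reveals the whole past of the pulled arm.*

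*Proof.* Fix the policy's randomness. The event that a given history occurs is an intersection of one event per arm. The event for arm $a$ fixes $X^a_{t-d_a(t)}$ and involves no later state. The claim follows from independence and the Markov property. ∎

Thus the delays and last observed states form a controlled Markov process, as in [1].

## III. Preliminaries on Occupancy Measures

Fix the horizon and the initial states. For $1\le d\le t\le T$, the variable $\nu_t(d,i,a)\ge0$ represents the probability that arm $a$ is pulled in slot $t$ with delay $d$ and last observed state $i$. Define
$$\mu_0(j,a)=\mathbb I\{j=X_0^a\},\qquad \mu_t(j,a)=\sum_{d,i}\nu_t(d,i,a)P_a^d(j|i).$$
Let $V_{\rm LP}$ be the maximum of $\sum_{t=1}^T\sum_{a,j}\mu_t(j,a)f_{a,t}(j)$ subject to
$$\sum_{d=1}^{T-s}\nu_{s+d}(d,j,a)\le\mu_s(j,a)\quad\text{for all }0\le s<T,\ j,\ a,\tag{1}$$
$$\sum_{a,j}\mu_t(j,a)\le m\quad\text{for all }1\le t\le T.\tag{2}$$
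This is a time-indexed version of the local programmes in [1], [2]. It has polynomial size.

Given a feasible $\nu$, define a random set $R_a$ of *requests* for each arm as follows. If $s=0$ or $s\in R_a$, and $X_s^a=j$, then the next request is at $s+d$ with probability $\nu_{s+d}(d,j,a)/\mu_s(j,a)$. With the remaining probability there is no further request. Different arms use independent coins.

**Lemma 2.** *(a) Every pulling rule that uses at most $m$ pulls per slot in expectation earns at most $V_{\rm LP}$.*

*(b) The pairs $(X^a,R_a)$ are independent across arms, and $P(t\in R_a,X_t^a=j)=\mu_t(j,a)$ for $1\le t\le T$.*

*Proof.* See Appendix A. ∎

## IV. Lower Bound on the Loss

We start from a covering problem. For a multiset $\mathcal C$ of subsets of $U$, let $N_{\mathcal C}(e)$ count the members that contain $e$. The next lemma is essentially known [16]–[18]. We prove it because we need repeated sets and all cardinalities.

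**Lemma 3.** *Fix $m$ and $\epsilon>0$. Given $k\ge\epsilon^{-2}$ and sets $C_1,\ldots,C_n\subseteq U$, each of size $m|U|/k$, it is NP-hard to distinguish the following cases.*

- *YES: some $k$ of the sets cover every element exactly $m$ times.*
- *NO: for every $y$, every multiset $\mathcal C$ of $yk$ of the sets satisfies $\sum_e\min\{N_{\mathcal C}(e),m\}\le(\varphi_m(y)+\epsilon)|U|$.*

*Proof.* See Appendix B. ∎

A policy cannot switch an arm on, so it cannot select a set directly. It can, however, search among many arms for one that happens to be on. The time available for this search enforces the cardinality constraint.

**Proposition 1.** *Fix $m\ge1$ and $\alpha>1-\delta_m$. Under the finite horizon and discounted criteria, it is NP-hard to approximate the optimal reward within the ratio $\alpha$.*

*Proof.* See Appendix C. ∎

## V. Achievability

Call a pulling rule a *scheduler* if, apart from its own randomness, it uses only the following information. At time $0$ it learns the first request of each arm. On pulling an arm in slot $t$, it learns that arm's first request after $t$.

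If the arm has missed some requests, this information depends on states that were never observed. A policy can nevertheless imitate the scheduler. After each pull, it samples the unobserved part of the arm's path from the Markov bridge between the last two observations, and it generates requests from the completed path.

**Lemma 4.** *For every scheduler, the pulled arms and observed states of this policy have the same joint law as those of the scheduler.*

*Proof.* See Appendix A. ∎

One late pull thus repairs any number of missed requests. We must now arrange these late pulls so that no particular slot is likely to be crowded out. We use two schedulers, in which discarded arms are never pulled.

---

**Scheduler $\Sigma_1$** (any $m$). Keep each arm independently with probability $1/8$, and assign it to one of $m$ queues uniformly at random. In each slot:

1. Every kept arm that has a request, and is not already waiting, joins the back of its queue.
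2. The head of each nonempty queue is pulled and leaves the queue.

**Scheduler $\Sigma_2$** ($m\ge2500$). Put $J=\lceil\sqrt m\rceil$, $r=12J$, $m'=m-r$ and $\lambda=m-2r$. Keep each arm independently with probability $(\lambda-1)/m$. There is one queue, and a kept arm is *free* in a slot if it is outside the queue when the slot begins. In each slot:

1. The first $r$ arms of the queue, or all of them if there are fewer, are pulled and leave the queue.
2. Among the free arms with a request, $m'$ are chosen uniformly at random and pulled, or all of them if there are fewer. The rest join the back of the queue.

---

Simultaneous arrivals are ordered by index. An arm that is not waiting has missed no request since its last pull, so both rules are indeed schedulers.

### A. Performance of the Schedulers

Fix an arm $a$ and condition on $(X^a,R_a)$. Let $t\in R_a$.

**Lemma 5.** *Under $\Sigma_1$, arm $a$ is pulled in slot $t$ with conditional probability at least $0.0775>1/13$.*

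*Proof.* See Appendix D. ∎

**Lemma 6.** *Under $\Sigma_2$, arm $a$ is pulled in slot $t$ with conditional probability at least $1-c/\sqrt m$, where $c$ is an absolute constant.*

*Proof.* See Appendix E. ∎

Lemma 6 does not follow from concentration in each slot, since an excess of requests may persist for arbitrarily long. Its proof uses the fact that a waiting arm stops competing.

**Proposition 2.** *There is an absolute constant $c_0$ such that, under the finite horizon and discounted criteria, a randomised polynomial-time policy earns at least $\max\{1/13,\,1-c_0/\sqrt m\}$ times the optimum.*

*Proof.* Solve the linear programme and imitate the scheduler with the better guarantee $\alpha$. Bridges can be sampled using powers of $P_a$. Lemmas 2(b), 4, 5 and 6 give
$$P(a\text{ is pulled in slot }t,\ X_t^a=j)\ge\alpha\,\mu_t(j,a)\quad\text{for all }a,t,j.\tag{3}$$
As rewards are nonnegative, the policy earns at least $\alpha V_{\rm LP}$, and Lemma 2(a) applies. Taking $c_0\ge50$ covers $m<2500$.

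A positive discounted optimum is at least $2^{-p}$, with $p$ polynomial in the input length, because a reachable rewarding state is reachable along a short path. Truncation at a polynomial horizon therefore loses a fraction at most $\min\{10^{-3},1/m\}$. The stated constants absorb this loss. ∎

### B. The Factor One Half Is Not Available

**Proposition 3.** *For $m=1$ and every $\epsilon>0$, there is a finite horizon instance whose optimal reward is at most $\big((2-\ln2)/3+\epsilon\big)V_{\rm LP}$. Here $(2-\ln 2)/3<0.436$.*

*Proof.* See Appendix F. ∎

## VI. Main Result

**Theorem 1.** *Suppose that $\mathsf{NP}\not\subseteq\mathsf{BPP}$. Under the finite horizon and discounted criteria, for every $m\ge1$,*
$$\max\Big\{\frac1{13},\,1-\frac{c_0}{\sqrt m}\Big\}\le\alpha^*(m)\le1-\frac{m^me^{-m}}{m!}.$$
*In particular, $1-\alpha^*(m)=\Theta(1/\sqrt m)$. The left inequality is unconditional.*

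*Proof.* The left inequality is Proposition 2. Suppose that a polynomial-time policy has a ratio above $1-\delta_m$. On the instances of Appendix C, its total reward lies in $[0,m|U|]$, and its mean differs between the YES and NO cases by a constant fraction of this range. Repeated simulation then distinguishes the cases with high probability, contrary to the hypothesis. Finally, Stirling's bound gives $\delta_m\ge1/(e\sqrt m)$. ∎

## VII. The Case of Average Reward

In the proof of Proposition 1, all arms agree on which slot represents which element of $U$. Independent ergodic arms cannot maintain such an agreement. We instead supply arms at every phase, and ensure that combining different phases brings no advantage.

**Lemma 7.** *Fix $\epsilon>0$. Given $k$, a prime $W\ge1/\epsilon$ in unary, and sets $G_1,\ldots,G_n\subseteq\mathbb Z_W$, each of size at least $(W-1)/k$, it is NP-hard to distinguish the following cases.*

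- *YES: some $k$ of the sets partition $\mathbb Z_W$.*
- *NO: for every $y$, any $yk$ translates of the sets cover at most $(1-e^{-y}+\epsilon)W$ points.*

*Proof.* See Appendix G. ∎

**Theorem 2.** *Let $m=1$ and fix $\alpha>1-e^{-2}$. It is NP-hard to approximate $g^*$ within the ratio $\alpha$. This holds even when the arms are identical and start in stationarity, the rewards lie in $\{0,1\}$, and every transition probability is at least inverse polynomial in the input length.*

*Proof.* See Appendix H. ∎

These instances have polynomial mixing and hitting times. The next statement therefore also applies to regret bounds that depend polynomially on those quantities.

**Corollary 1.** *Fix $\alpha>1-e^{-2}$, $b>0$ and a polynomial $p$. Unless $\mathsf{NP}\subseteq\mathsf{BPP}$, no polynomial-time policy earns an expected $T$-slot reward of at least $\alpha Tg^*-p(\ell)T^{1-b}$ for all $T$ and all instances of length $\ell$, even when it is given the transition matrices.*

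*Proof.* The NO bound in Appendix H holds for every $T$ above a polynomial threshold. Choose a polynomial $T$ above this threshold for which $p(\ell)T^{-b}$ is a small constant. Simulating the policy then separates the two cases. ∎

## VIII. Concluding Remarks

1. Restless Markov bandits are hard to approximate although the decision maker has no influence on the arms. In particular, no efficiently solvable strengthening of the local programme gives the exact optimal reward, unless $\mathsf P=\mathsf{NP}$.

2. By (3), our policy approximates the whole reward profile of the relaxation. It therefore covers terminal rewards and deadlines. It also covers time-varying transition matrices, on including time in the state.

3. Our hardness results need the number of states to grow, and they say nothing about two-state arms. The exact value of $\alpha^*(1)\in[1/13,\,1-1/e]$ remains open, as does the exact threshold for the average reward.

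## Appendix A: Proofs of Lemmas 2 and 4

*Proof of Lemma 2.* (a) Let $\nu$ be the occupancy measure of the rule. By Lemma 1, $\mu_t(j,a)$ is the probability of pulling $a$ in slot $t$ and seeing $j$. This gives (2) and identifies the objective with the expected reward. Constraint (1) holds because each observation of an arm has at most one next observation.

(b) Independence holds by construction. Split according to the previous request, or time $0$, and use induction on $t$:
$$P(t\in R_a,X_t^a=j)=\sum_{d,i}\mu_{t-d}(i,a)\frac{\nu_t(d,i,a)}{\mu_{t-d}(i,a)}P_a^d(j|i)=\mu_t(j,a).$$
Terms with a zero denominator are omitted, and their $\nu$ vanishes by (1). ∎

*Proof of Lemma 4.* Consider an auxiliary system in which each pull reveals the arm's entire path since its previous observation. The first request of $a$ after $t$ is a function of $X_0^a,\ldots,X_t^a$ and the coins. Hence the scheduler can be run in this system.

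By Lemma 1, given the history, the segment revealed by a pull has an endpoint with law $P_a^{d_a(t)}(\cdot|i_a(t))$ and an interior with the bridge law. Different pulled arms are conditionally independent. In the real system, Lemma 1 gives the same law for the endpoints, and the policy samples the interiors from the bridge law. By induction on $t$, the two histories have the same law. ∎

## Appendix B: Proof of Lemma 3

We use the following theorem of Feige [16], as formulated in [17], [18].

> For every $h\ge2$ and $\delta>0$ there are finite alphabets $\Gamma,\Gamma'$ for which the following problem is NP-hard. The input is a biregular bipartite graph $(A,V,E)$, in which every $v\in V$ has $h$ neighbours, with a map $\pi_{uv}:\Gamma\to\Gamma'$ on each edge. In the YES case, some labelling $\sigma:A\to\Gamma$ makes all neighbours $u$ of every $v$ agree on $\pi_{uv}(\sigma(u))$. In the NO case, under every labelling, at most a fraction $\delta$ of the vertices $v$ have two distinct neighbours that agree.

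By taking disjoint copies, we may assume that $k=|A|\ge\epsilon^{-2}$. Take $h>m$, and index the neighbours of each $v$ by $\mathbb Z_h$. Let $U=V\times\mathbb Z_h^{\Gamma'}$. For $u\in A$ and $\sigma\in\Gamma$, the set $C_{u,\sigma}$ contains $(v,z)$ when $u$ is the $i$th neighbour of $v$ and
$$z(\pi_{uv}(\sigma))-i\in\{0,\ldots,m-1\}\pmod h.$$
By biregularity, each set has size $m|U|/k$. In the YES case, the sets $C_{u,\sigma(u)}$ cover each element exactly $m$ times.

For the NO case, choose $Y\ge1$ with $\varphi_m(Y)\ge m-\epsilon$. Only $y\le Y$ needs an argument. Let $n_v$ count the chosen sets that belong to neighbours of $v$. The average of $n_v$ is $hy$. Put $\zeta=\epsilon/(3m)$ and $B=hY/\zeta$.

Call $v$ *bad* if $n_v>B$, or if two chosen sets at distinct neighbours project to the same label. At most a fraction $\zeta$ of the vertices have $n_v>B$. Label each $u$ uniformly among its chosen labels, if it has any. Every other bad vertex then has two agreeing neighbours with probability at least $B^{-2}$. Hence the bad fraction is at most $\zeta+B^2\delta$.

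If $v$ is not bad and $z$ is uniform, then $N_{\mathcal C}(v,z)=\sum_lc_l\xi_l$, where the $\xi_l$ are independent Bernoulli$(m/h)$ variables and $\sum_lc_l=n_v$. By Jensen's inequality, replacing $c_l\xi_l$ with a sum of $c_l$ independent copies cannot decrease the mean of a concave function. Le Cam's Poisson approximation then gives
$$E_z\min\{N_{\mathcal C}(v,z),m\}\le\varphi_m(n_v/h)+mB(m/h)^2.$$
Choose $h$ so that the last term, $m^3Y/(\zeta h)$, is at most $\epsilon/3$. Then choose $\delta=\zeta/B^2$. Bad vertices contribute at most $2m\zeta=2\epsilon/3$ to the average over $v$. Concavity of $\varphi_m$ completes the proof. ∎

## Appendix C: Proof of Proposition 1

Take an instance of Lemma 3. Put $T_1=\lceil k|U|/\epsilon\rceil$ and $q=k/(mT_1)$, so that $qm|U|\le\epsilon$. Create $mT_1$ arms for each set. At time $1$, each arm becomes *live* with probability $q$, and its status never changes afterwards.

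The first $T_1$ slots carry no reward. They are followed by one slot for each $e\in U$, in which a live arm pays $1$ if its set contains $e$. All other rewards are zero. The state of an arm consists of the time and its status.

In the YES case, search for one live arm of each of the $k$ covering sets in turn, pulling $m$ new arms of the current set per slot. A slot succeeds with probability $q_1=1-(1-q)^m\in[(1-\epsilon)mq,\,mq]$. The number of sets found is distributed as $\min\{S,k\}$, where $S\sim\mathrm{Bin}(T_1,q_1)$. Its mean is at least $(1-\epsilon)k-\sqrt k\ge(1-2\epsilon)k$. No element lies in more than $m$ of these sets, so each set found pays its full size. The expected reward is at least $(1-2\epsilon)m|U|$.

In the NO case, the number $N$ of live arms found in the first $T_1$ slots satisfies $EN\le k$ under any policy. A further live arm is found later with probability at most $\epsilon$. By Lemma 3 and concavity, the expected reward is at most
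$$|U|\big(E\varphi_m(N/k)+\epsilon\big)+\epsilon m|U|\le(1-\delta_m+2\epsilon)m|U|.$$
Taking $\epsilon$ small proves the finite horizon claim. For the discounted claim, send each arm to an absorbing state without reward after $T=T_1+|U|$, and take $\beta=1-\epsilon/T$. Every reward is then scaled by a factor in $[1-\epsilon,1]$. ∎

## Appendix D: Proof of Lemma 5

Condition also on $a$ being kept and on its queue. Let $Q_s$ be the length of that queue at the end of slot $s$, with $Q_s=0$ for $s\le0$. Let $A(s,s']$ count the other kept arms of this queue that have a request in $(s,s']$.

Suppose that $Q_s<s'-s$. All entries present at the end of slot $s$ then leave before slot $s'$. So every arm in the queue during slot $s'$ has a request in $(s,s']$. There are at most $A(s,s']+1$ such arms, and one is pulled if there are any. Therefore
$$Q_s<s'-s\quad\Longrightarrow\quad Q_{s'}\le A(s,s'].\tag{4}$$

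Put $t_0=t$ and $t_j=t_{j-1}-(j+1)$. Consider the event that $A(t_j,t_{j-1}]\le j-1$ for all $j\ge1$. On this event, $Q_{t_j}\le j$ for every $j\ge1$. This is trivial when $t_j\le0$, and it follows for smaller $j$ from (4) by downward induction. In particular, $Q_{t_1}<2=t-t_1$ and $A(t_1,t]=0$. Hence $a$ is alone in its queue during slot $t$, and it is pulled.

By (2) and Lemma 2(b), $A(t_j,t_{j-1}]$ is a sum of independent indicators with mean at most $(j+1)/8$. The event therefore fails with probability at most
$$\sum_{j\ge1}\frac{((j+1)/8)^j}{j!}\le\frac{2/8}{1-e/8}<0.38,$$
since consecutive terms have ratio below $e/8$. Multiplying $0.62$ by the probability $1/8$ of keeping $a$ gives the result. ∎

## Appendix E: Proof of Lemma 6

Condition also on $a$ being kept, and set $R_b=\emptyset$ for discarded arms. The request sets remain independent, and
$$\sum_bP(s\in R_b)\le\lambda\quad\text{for every }s.\tag{5}$$
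We let the scheduler continue beyond $T$ without requests. Implement its random choices with independent uniform marks $M_{b,s}\in(0,1)$, so that step 2 pulls the $m'$ competitors with the largest marks. Let $v_s$ be the number of arms that join the queue in slot $s$. The queue length at the end of the slot is $Q_s=(Q_{s-1}-r)^++v_s$, with $Q_s=0$ for $s\le0$.

### A. A Long Queue Receives Few Arrivals

We claim that for all $s$ and all integers $L\ge1$,
$$P\Big(Q_s\ge rL,\ \sum_{u=s+1}^{s+L}v_u>rL/2\Big)\le2e^{-L}.\tag{6}$$

Let $I=\{s+1,\ldots,s+L\}$. If $Q_s\ge rL$, an arm that joins the queue during $I$ stays there until $I$ ends. For $u\in I$, put $\hat j_u=0$ if $v_u=0$. Otherwise put $\hat j_u=\lfloor J\theta_u\rfloor$, where $\theta_u$ is the smallest mark among the $m'$ arms pulled in step 2.

Let $\mathcal G$ be generated by all request sets and by the marks up to slot $s$. Let $R_b'=R_b\cap I$, except that for an arm waiting at the end of slot $s$ we retain only the requests strictly after its next pull. The order of the queue determines the time of that pull, so $R_b'$ is $\mathcal G$-measurable.

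Fix $j\in\{0,\ldots,J-1\}^I$ and put $p_u=j_u/J$. Say that $b$ *survives* $u\in R_b'$ if $M_{b,w}\ge p_w$ for all $w\in R_b'$ with $w\le u$. Define
$$Z_b=\prod_{u:\ b\text{ survives }u}(1-p_u)^{-1}.$$
Split according to the first request that $b$ does not survive. A first failure at $u$ contributes $p_u$ to $E[Z_b|\mathcal G]$, and the absence of a failure contributes $1$. Thus
$$E[Z_b|\mathcal G]=1+\sum_{u\in R_b'}p_u\le1+\sum_{u\in R_b\cap I}p_u.$$
The $Z_b$ are independent given $\mathcal G$, and the right-hand sides are independent across $b$. Hence (5) gives $E\prod_bZ_b\le\exp(\lambda\sum_up_u)$.

Suppose that $Q_s\ge rL$ and $\hat j=j$. If $p_u>0$, then $m'$ arms are pulled in step 2 of slot $u$. None of them joined the queue earlier in $I$, so each was pulled in step 2 at all its earlier times in $R_b'$. Each therefore survives $u$. Consequently,
$$\prod_bZ_b\ge\prod_u(1-p_u)^{-m'}\ge\exp\Big(m'\sum_up_u\Big).$$
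Since $m'-\lambda=12J$, Markov's inequality yields
$$P(Q_s\ge rL,\ \hat j=j)\le\exp\Big(-12\sum_uj_u\Big).$$
The vectors with $\sum_uj_u>L$ contribute at most $e^{-2L}(1-e^{-10})^{-L}\le e^{-L}$ in total.

There are at most $4^L$ remaining vectors. For each of them, let $D_j$ count the arms that have some request $u\in I$ with mark below $(j_u+1)/J$. This is a sum of independent indicators with mean at most $2\lambda L/J\le2JL$. Hence
$$P(D_j>6JL)\le e^{2(e-1)JL-6JL}\le e^{-2.5L}.$$
When $Q_s\ge rL$ and $\hat j=j$, the arms joining during $I$ are distinct, and $D_j$ counts all of them. As $6JL=rL/2$ and $4^Le^{-2.5L}\le e^{-L}$, we obtain (6).

### B. The Queue Has an Exponential Tail

If $v_s>rL/2$, then slot $s$ has more than $\lambda+6JL$ requests. Chernoff's bound with parameter $1/J$ gives
$$P(v_s>rL/2)\le e^{\lambda/J^2-6L}\le e^{-L}.\tag{7}$$

Put $\psi(L)=\sup_uP(Q_u>2rL)$, and let $L\ge4$. Suppose that $Q_{u-L}\le2r(L+1)$, which is at most $2.5rL$. Suppose also that the event in (6) occurs for no $s\in[u-L,u]$, and the event in (7) for no $s\in(u-L,u]$. We show that $Q_u\le2rL$.

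If $Q_{u-L}\ge rL$, then $Q_u\le2.5rL-rL+rL/2=2rL$. Otherwise, either the queue stays below $rL$ through slot $u$, or it first reaches $rL$ at some $s\in(u-L,u]$. In the latter case $Q_s\le1.5rL$, and so $Q_u\le Q_s+rL/2\le2rL$.

It follows that
$$\psi(L)\le\psi(L+1)+(3L+2)e^{-L}.$$
Since $\psi(L)=0$ once $2rL\ge K$, summation gives an absolute constant $c_1$ such that
$$P(Q_s>rx)\le c_1e^{-x/4}\quad\text{for all }s\text{ and }x\ge0.\tag{8}$$

### C. The Request of Arm $a$

If $a$ is not pulled in slot $t$, then it joined the queue in some slot $s\le t$ and is still waiting. This forces $Q_s>r(t-s)$. The request sets and the marks before slot $s$ determine $v_s$ and $Q_s$. Given these, $a$ joins in slot $s$ with probability at most $v_s/m'\le Q_s/m'$. By (8), the probability of missing the request is at most
$$\frac1{m'}\sum_{s\le t}E\big[Q_s\,\mathbb I\{Q_s>r(t-s)\}\big]\le\frac{c_1r}{m'}\sum_{l\ge0}(l+4)e^{-l/4}=O(1/\sqrt m).$$
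The probability of discarding $a$ is $(2r+1)/m$, which is also $O(1/\sqrt m)$. ∎

## Appendix F: Proof of Proposition 3

Fix a small $\zeta>0$ and an integer $L\ge2$, and let $n\to\infty$. Time consists of phases $i=L,L-1,\ldots,1$, of lengths $n^i$, followed by one final slot.

There are $n^L$ *candidate* arms, all alive at time $0$. At the start of each phase, each living candidate stays alive with probability $1/n$. A candidate pays only in the final slot, where it pays $1$ if alive. One further arm is *on* throughout phase $i\ge2$ with probability $\zeta$, independently across phases. When on, it pays $1/(2\zeta(L-1)n^i)$ per pull, and otherwise it pays nothing.

To bound $V_{\rm LP}$ from below, consider the following rule. Pull the further arm in the first slot of each phase, and throughout the phase if it is on. Keep each candidate with probability $1-2\zeta$. Until it is seen dead, pull it once per phase in a uniform slot other than the first, and then in the final slot. For large $n$, each slot has at most one pull in expectation. Lemma 2(a) gives $V_{\rm LP}\ge3/2-2\zeta$.

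Now take any policy. Let $x_i$ be the fraction of phase $i$ spent on candidates, and put $x=\min_{i\ge2}x_i$. Let $N_i$ count the candidates seen alive in phase $i$, with $N_{L+1}=n^L$ counting those seen at time $0$.

The first pull of a candidate in phase $i$ finds it alive with conditional probability $1/n$ if it is counted in $N_{i+1}$, and at most $n^{-2}$ otherwise. These probabilities sum to at most $\min\{N_{i+1},x_in^i\}/n+n^{i-2}$. The difference between $N_i$ and their sum is the final value of a martingale with variance at most $n^{i-1}$. So, for $i\ge2$,
$$N_i/n^{i-1}\le\min\{N_{i+1}/n^i,\,x_i\}+o(1),$$
where the error tends to zero in $L^1$. Hence $N_2/n\le x+o(1)$.

The last $n+1$ pulls find a living candidate outside these $N_2$ with probability at most $(n+1)/n^2$. The final slot therefore earns at most $E[1-e^{-x}]+o(1)$.

The number of phases in which the further arm is on is $\mathrm{Bin}(L-1,\zeta)$. That arm therefore earns at most $E[1-x]/2+(\zeta(L-1))^{-1/2}$. Finally, $1-e^{-x}+(1-x)/2\le1-(\ln2)/2$ for all $x$. Choose $\zeta$ small, then $L$ large, and then $n$ large. ∎

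## Appendix G: Proof of Lemma 7

Assume $\epsilon<1$ and put $Y=\lceil\ln(1/\epsilon)\rceil$. The NO condition is automatic for $y>Y$. Apply Lemma 3 with $m=1$ and accuracy $\epsilon_0=(\epsilon/(3Y))^2$, and identify $U$ with $\mathbb Z_u$. Fix an odd $L$ with $Y^{L+1}/(L+1)!\le\epsilon/3$. Choose a prime $W\equiv1\pmod u$ such that
$$3L^2(Yku)^L/\sqrt W\le\epsilon/3.\tag{9}$$
By Linnik's theorem, the least prime congruent to $1$ modulo $M$ is at most polynomial in $M$ [19]. Taking $M$ to be a suitable multiple of $u$, we find such a $W$ of polynomial magnitude by search.

Let $\phi(t)\in\mathbb Z_u$ be the discrete logarithm of $t$ to a fixed primitive root, reduced modulo $u$, and put $\phi(0)=0$. Let $G_j=\phi^{-1}(C_j)$. The size bound and the YES case are immediate.

For the NO case we use Weil's bound [19]. If $\chi$ is a multiplicative character of order $u$, and a polynomial $F$ has at most $l$ distinct roots and is not a constant times a $u$th power, then $|\sum_t\chi(F(t))|\le(l-1)\sqrt W$. Let $t$ be uniform on $\mathbb Z_W$, and let $b_1,\ldots,b_l$ be distinct. Expanding indicators in powers of $\chi$, and treating the points $t=-b_i$ separately, gives
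$$\big|P\big(\phi(t+b_i)=z_i\text{ for all }i\le l\big)-u^{-l}\big|\le3l/\sqrt W\tag{10}$$
for all $z_1,\ldots,z_l$.

Take $yk\le Yk$ translates $G_j-b$ and group them by $b$. Suppose that group $b$ has $y_bk$ members, whose sets $C_j$ cover a fraction $p_b$ of $U$. Then $p_b\le y_b$, and Lemma 3 gives $p_b\le1-e^{-y_b}+\epsilon_0$. Together these imply
$$p_b\le1-e^{-y_b}+\min\{y_b^2,\epsilon_0\}\le1-e^{-y_b}+y_b\sqrt{\epsilon_0}.$$
Hence $1-\prod_b(1-p_b)\le1-e^{-y}+\epsilon/3$.

Bound the covered fraction from above by inclusion–exclusion over the groups, truncated at the odd order $L$. By (9) and (10), replacing each intersection probability by the product of the $p_b$ changes the sum by at most $\epsilon/3$. Bonferroni's inequality for independent events shows that the resulting sum is at most $1-\prod_b(1-p_b)+Y^{L+1}/(L+1)!$. The covered fraction is thus at most $1-e^{-y}+\epsilon$. ∎

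## Appendix H: Proof of Theorem 2

Fix a small rational $\epsilon>0$, a rational $\kappa\in[1/e,\,1/e+\epsilon]$, and an instance of Lemma 7. Constants in $O(\epsilon)$ are absolute. Put
$$q=\frac\epsilon W,\quad\gamma=\frac{\kappa q}k,\quad B=\Big\lceil\frac1{\gamma\epsilon}\Big\rceil,\quad K=2BnW,\quad H=\Big\lceil\frac K\epsilon\Big\rceil,\quad\eta=\frac\epsilon{KH}.$$

Each of the $K$ arms has state $(j,c,z)\in\{1,\ldots,n\}\times\mathbb Z_W\times\{0,1\}$ and pays $z\,\mathbb I\{c\in G_j\}$. In each slot, it makes two independent moves.

- With probability $\eta$, the pair $(j,c)$ is redrawn uniformly. Otherwise it becomes $(j,c+1)$.
- With probability $\gamma$, the bit $z$ is *refreshed* to a new Bernoulli$(q)$ value. Otherwise it is unchanged.

The instance has polynomial size, and every transition probability is at least $\eta\gamma q/(nW)$. The arms start in stationarity. Call $(j,c-t)$ the *pattern* of an arm at time $t$. It changes only at a redraw, and an arm with pattern $(j,b)$ can pay only at times in $G_j-b$ modulo $W$.

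### A. The NO Case

We give the policy more information, by revealing all patterns and announcing every refresh, though not the new bit. Call an arm *tracked* if its last observed bit is $1$ and it has not been refreshed since. A pull of an untracked arm finds bit $1$ with conditional probability at most $q$.

Let $N_t$ be the number of tracked arms just before the pull in slot $t$. Let $e_t$ be the probability that this slot is spent on an untracked arm. Flow balance for the tracked arms gives
$$EN_{t+1}\le(1-\gamma)EN_t+qe_t.$$
Let $T\ge K/(q\epsilon)$, and define $\bar e=T^{-1}\sum_{t\le T}e_t$ and $\bar y=(kT)^{-1}\sum_{t\le T}EN_t$. Summing over $t$ and using $N_1\le K$ gives $\kappa\bar y\le\bar e+\epsilon$. The expected reward per slot $\bar g$ over these $T$ slots therefore satisfies
$$\bar g\le1-\bar e+q\le1-\kappa\bar y+O(\epsilon).\tag{11}$$

Next consider the $W$ slots starting at $t$. Outside an event of probability at most $Wq+WK\eta\le2\epsilon$, no pull of an untracked arm finds bit $1$ and no pattern is redrawn. Only the $N_t$ initially tracked arms can then pay. By Lemma 7, they cover at most $(1-e^{-N_t/k}+\epsilon)W$ of these slots. Average over $t\le T$, and use Jensen's inequality and $W/T\le\epsilon$, to obtain
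$$\bar g\le1-e^{-\bar y}+O(\epsilon).\tag{12}$$

Apply (11) if $\bar y\ge1$, and (12) otherwise. For every policy and every $T\ge K/(q\epsilon)$, we get $\bar g\le1-1/e+O(\epsilon)$.

### B. The YES Case

Let $G_1,\ldots,G_k$ partition $\mathbb Z_W$, and divide time into epochs of $H$ slots. Call an epoch *good* if no pattern is redrawn in it, and each pattern $(j,0)$ with $j\le k$ is held by at least $B$ arms. By stationarity and Chernoff's bound, an epoch is good with probability at least $1-KH\eta-ke^{-B/4}=1-O(\epsilon)$. Condition on the patterns of a good epoch. This does not change the law of the bits.

The policy pulls every arm once, and selects a pool of $B$ arms with pattern $(j,0)$ for each $j\le k$. It then waits for $B$ slots. For the rest of the epoch, it devotes the slots in $G_j$ modulo $W$ to pool $j$. Within a pool, it stays with an arm while it sees bit $1$, and moves cyclically to the next arm on seeing bit $0$.

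An arm to which it moves has delay at least $B$. Its bit is therefore $1$ with conditional probability at least
$$q\big(1-(1-\gamma)^B\big)\ge(1-\epsilon)q=:q'.$$

The rest of the epoch contains $I$ complete periods of $W$ slots, where $IW=(1-O(\epsilon))H$. Fix $j$. Let $p_i$ be the probability that the last pull from pool $j$ in period $i$ succeeds, with $p_0=0$.

If that pull succeeds, then all $|G_j|$ pulls of the next period succeed with probability at least $1-\gamma W$. Otherwise, the last pull of the next period succeeds with probability at least
$$\theta=\big(1-(1-q')^{(W-1)/k}\big)(1-\gamma W)=(1-O(\epsilon))\,qW/k.$$
Thus $p_{i+1}\ge(1-\gamma W)p_i+\theta(1-p_i)$. Summing, and using $\gamma W=\kappa qW/k$, gives
$$\frac1I\sum_{i=0}^{I-1}p_i\ge\frac\theta{\theta+\gamma W}-\frac1{I\gamma W}\ge\frac1{1+\kappa}-O(\epsilon).$$
Pool $j$ earns at least $|G_j|(1-\gamma W)p_i$ in expectation in period $i+1$, and $\sum_{j\le k}|G_j|=W$. Hence $g^*\ge1/(1+1/e)-O(\epsilon)$.

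As $\epsilon\downarrow0$, the ratio of the NO bound to the YES bound tends to $(1-1/e)(1+1/e)=1-e^{-2}$. ∎

## References

[1] P. N. Karthik and R. Sundaresan, "Detecting an odd restless Markov arm with a trembling hand," arXiv:2005.06255, 2020.

[2] S. Guha, K. Munagala, and P. Shi, "Approximation algorithms for restless bandit problems," *J. ACM*, vol. 58, no. 1, 2010.

[3] P. Whittle, "Restless bandits: Activity allocation in a changing world," *J. Appl. Probab.*, vol. 25A, 1988.

[4] C. H. Papadimitriou and J. N. Tsitsiklis, "The complexity of optimal queuing network control," *Math. Oper. Res.*, vol. 24, no. 2, 1999.

[5] R. Ortner, D. Ryabko, P. Auer, and R. Munos, "Regret bounds for restless Markov bandits," in *Proc. ALT*, 2012.

[6] K. Liu and Q. Zhao, "Indexability of restless bandit problems and optimality of Whittle index for dynamic multichannel access," *IEEE Trans. Inf. Theory*, vol. 56, no. 11, 2010.

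[7] K. Liu and Q. Jia, "A $t$-step boundary approximation and policy-evaluation index for partially observable restless bandits," arXiv:2608.24167, 2026.

[8] R. Meshram, A. Krishna, and K. R. Kaza, "Whittle index policy for three state collapsing bandits," arXiv:2610.36733, 2026.

[9] J. Niño-Mora, "Markovian restless bandits and index policies: A review," arXiv:2601.13045, 2026.

[10] D. B. Brown and J. E. Smith, "Index policies and performance bounds for dynamic selection problems," *Manage. Sci.*, vol. 66, no. 7, 2020.

[11] C. Yan, W. Wang, and L. Ying, "Achieving $\tilde O(1/N)$ optimality gap in restless bandits through Gaussian approximation," arXiv:2410.15003, 2024.

[12] S. Guha and K. Munagala, "Approximation algorithms for Bayesian multi-armed bandit problems," arXiv:1306.3525, 2013.

[13] Y. Hong, Q. Xie, Y. Chen, and W. Wang, "Restless bandits with average reward: Breaking the uniform global attractor assumption," in *Proc. NeurIPS*, 2023.

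[14] C. Chekuri, J. Vondrák, and R. Zenklusen, "Submodular function maximization via the multilinear relaxation and contention resolution schemes," *SIAM J. Comput.*, vol. 43, no. 6, 2014.

[15] S. Alaei, "Bayesian combinatorial auctions: Expanding single buyer mechanisms to many buyers," *SIAM J. Comput.*, vol. 43, no. 2, 2014.

[16] U. Feige, "A threshold of $\ln n$ for approximating set cover," *J. ACM*, vol. 45, no. 4, 1998.

[17] S. Dudycz, P. Manurangsi, J. Marcinkowski, and K. Sornat, "Tight approximation for proportional approval voting," in *Proc. IJCAI*, 2020.

[18] S. Barman, O. Fawzi, and P. Fermé, "Tight approximation guarantees for concave coverage problems," in *Proc. STACS*, 2021.

[19] H. Iwaniec and E. Kowalski, *Analytic Number Theory*, American Mathematical Society, 2004, Chs. 11 and 18.
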